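\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\def\C {{\mathcal C}}
\def\HH {{\mathcal H}}
\def\I {{\mathcal I}}
\def\M {{\mathcal M}}
\def\F {{\mathsf F}}
\def\E {{\mathsf E}}
\def\V {{\mathsf V}}
\def\PP {{\mathsf P}}
\def\cc {{\mathsf c}}
\def\sn {{\mathsf s}}
\def\R {\mathbb{R}}
\def\D {{\mathfrak D}}
\def\Re {\mathfrak{Re}\,}
\def\Im {\mathfrak{Im}\,}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Optimal growth for the MGT equation with memory]
{Optimal growth rates and instability sets for the MGT equation with memory of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

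\begin{document}

\begin{abstract}
We study the growth of the energy for the Moore-Gibson-Thompson equation
$$
\partial_{ttt} u(t) + \alpha \partial_{tt} u(t) + \beta A \partial_t u(t) + \gamma Au(t)-\int_0^t g(t-s) A \partial_t u(s)\d s=0,
$$
where $A$ is any strictly positive selfadjoint operator and $g$ is any nonincreasing kernel of mass
$\varrho>\beta-\gamma/\alpha$. First, we compute the supremum of the exponential growth rates over all kernels of given mass.
For unbounded $A$, it equals $\gamma/(\beta-\varrho)-\alpha$ if $\varrho<\beta$, and it is infinite otherwise.
It is never attained, but the rescalings $\delta g(\delta s)$ of every kernel approach it as $\delta\to\infty$.
Then, for $\gamma\leq\alpha\beta$ and absolutely continuous kernels, we characterize the possible sets of values of $\delta$
at which exponential growth occurs. They are exactly the open sets that stay away from zero and contain a half-line.
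The analysis also shows that memory of type II can stabilize the critical equation exponentially,
a point left open by Dell'Oro, Lasiecka and Pata.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $A$ be a selfadjoint operator, possibly unbounded, on a separable real Hilbert space $H$, with
$$\lambda_1=\min\sigma(A)>0.$$
Given $\alpha,\beta,\gamma>0$, the Moore-Gibson-Thompson (MGT) equation with memory of type~II is
\begin{equation}
\label{VOLT}
\partial_{ttt} u(t) + \alpha \partial_{tt} u(t) + \beta A \partial_t u(t) + \gamma Au(t)-\int_0^t g(t-s) A \partial_t u(s)\d s=0.
\end{equation}
In this paper, a \emph{kernel} is a nonincreasing function $g:(0,\infty)\to[0,\infty)$ with mass
$$\varrho=\int_0^\infty g(s)\d s\in(0,\infty).$$
It may have jumps and be unbounded near zero. We call it \emph{regular} if it is absolutely continuous on $[0,\infty)$.
The energy of a solution is
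$$
\F(t)= \|u(t)\|_1^2 + \|\partial_t u(t)\|_1^2 + \|\partial_{tt} u(t)\|^2
+ \int_0^t g(t-s)\|\partial_t u(t)-\partial_t u(s)\|_1^2 \d s,
$$
where $\|u\|_1=\|A^{1/2}u\|$. The \emph{growth rate} $\omega(g)$ is the infimum of the numbers $\omega>0$ for which there is $K$ such that
all solutions satisfy
\begin{equation}
\label{EI}
\F(t)\leq K\F(0)\e^{\omega t},\quad\forall t\geq0.
\end{equation}
The equation is \emph{exponentially stable} if \eqref{EI} holds with some $\omega<0$.

When $g=0$, equation \eqref{VOLT} is a model of acoustic waves with thermal relaxation, whose dynamics depends on the sign of
$$\varrho_0=\beta-\frac\gamma\alpha.$$
It is exponentially stable in the \emph{subcritical} case $\varrho_0>0$, has a conserved energy in the \emph{critical} case $\varrho_0=0$, and has
exponentially growing solutions in the \emph{supercritical} case $\varrho_0<0$ (see \cite{DPMGT,KLM,MMT}).

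Dell'Oro, Lasiecka and Pata discovered that memory of type II can destabilize the first two regimes.
Consider the rescaled kernels
$$g_\delta(s)=\delta g(\delta s),\quad\delta>0,$$
all of the same mass. Theorem 4.1 of \cite{DLP2} assumes that $g(s)=\varrho\e^{-s}$, that $0\leq\varrho_0<\varrho<\beta$,
and that $A$ has an eigenvalue. It states that, for every large $\delta$, the energy of one solution
grows at some exponential rate along a sequence of times. This leaves two natural problems:
how fast the energy can grow, and for which $\delta$ it does. We solve both.

For the first problem, let $\omega_\varrho$ be twice the spectral abscissa of the memoryless equation with $\beta-\varrho$ in place of $\beta$,
which is the formal limit of \eqref{VOLT} as $\delta\to\infty$.
Theorem~\ref{MAIN} shows that \emph{every} kernel of mass $\varrho>\varrho_0$ satisfies
$$\omega(g)<\omega_\varrho=\lim_{\delta\to\infty}\omega(g_\delta).$$
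For instance, $\omega_\varrho=\gamma/(\beta-\varrho)-\alpha$ if $A$ is unbounded and $\varrho<\beta$.
The theorem needs no eigenvalue, no upper bound on $\varrho$ and no relation among $\alpha,\beta,\gamma$.
The growth takes place for all large times and for an open dense set of initial data.
The range of masses cannot be enlarged, since the energy is bounded when $\varrho\leq\varrho_0$.

For the second problem, let $\gamma\leq\alpha\beta$ and let $g$ be regular, as in \cite{DLP2}. We study the \emph{instability set}
$$\I(g)=\{\delta>0:\ \omega(g_\delta)>0\}.$$
For the exponential kernel of mass $\varrho>\varrho_0$ it is a half-line, and one might expect a single threshold in general.
This is false. Theorem~\ref{SET} shows that, for each fixed $A$ and $\varrho>\varrho_0$,
the sets $\I(g)$ are \emph{exactly} the open subsets of $(0,\infty)$ that stay away from zero and contain a half-line.
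All of them are produced by convex kernels.

\subsection*{Comparison with the previous literature}
The classification of memory terms into three types is due to Lasiecka and Wang \cite{LW}; for type I, see also \cite{CLP,DLP}.
For type~II, they prove exponential stability in the subcritical case for convex kernels with $g'+\varepsilon g\leq0$,
under a smallness condition that implies $\varrho<\varrho_0$. Further decay results are in \cite{ACJR,BCS}.
In the critical case, \cite{DLP2} asks whether some kernel, presumably of fast decay and small mass, gives exponential stability.
Theorem~\ref{SLOW} shows that such kernels exist. The mass can be arbitrary, and what is needed is a slow time scale.

Well-posedness is proved in \cite{DLP2} for regular kernels, when either $\varrho<\beta$ or $g'$ is locally bounded.
In Section 2 we adapt the functional used there so as to cover all kernels.
Section 3 combines classical Laplace transform methods \cite{GLS} with a Plancherel argument in the spirit of the Gearhart-Pr\"uss theorem \cite{PR}.
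The variable used in Section 4 is a weighted version of the combination $\partial_tu+ru$ of \cite{KLM,LW}.
The formal limit $\delta\to\infty$ is pointed out in \cite{DLP2}. Its extremality has an analogue for scalar delay equations,
where the discrete delay is the least stable among those with a given mean \cite{BC}.

\subsection*{Notation}
We write $H^1=\D(A^{1/2})$, we denote by $H^{-1}$ its dual, and we set
$$\HH=H^1\times H^1\times H.$$
Convolution on $[0,\infty)$ is denoted by $*$, and the Laplace transform of $f$ by $\hat f$.
For a real summable $k$, the cosine and sine transforms are defined by
$$\hat k(\ii\xi)=\cc_k(\xi)-\ii\sn_k(\xi).$$
Since a kernel is nonincreasing, $0\leq\sn_g\leq\varrho$ on $[0,\infty)$.
A kernel \emph{decays exponentially} if $\e^{\varepsilon s}g(s)$ is summable for some $\varepsilon>0$.
We put $a_\pm=\max\{\pm a,0\}$. The letters $C$ and $\kappa$ stand for positive constants that may change from line to line.

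\section{Well-Posedness}

\noindent
A weak solution is a function $u$ such that $U=(u,\partial_tu,\partial_{tt}u)\in\C([0,\infty),\HH)$ and \eqref{VOLT} holds in $H^{-1}$.

\begin{theorem}
\label{WP}
For every kernel $g$ and every $U_0\in\HH$, equation \eqref{VOLT} has a unique weak solution with $U(0)=U_0$. Moreover, $\omega(g)<\infty$.
\end{theorem}

By the spectral theorem, we may assume that $H=L^2(X,\mathfrak m)$ and that $A$ is the multiplication by a measurable
function $\lambda$ with values in $\sigma(A)$. This leads to the scalar equation
\begin{equation}
\label{SC}
u'''+\alpha u''+\lambda(\beta u'+\gamma u-g*u')=0,\qquad\lambda\geq\lambda_1.
\end{equation}
We write $v=u'$ and $w=u''$. For all data $(u_0,v_0,w_0)\in\R^3$, successive approximations give a unique global solution of class $\C^3$,
which depends continuously on $\lambda$. We set
$$\E_\lambda=\lambda u^2+\lambda v^2+w^2,\qquad
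\F_\lambda(t)=\E_\lambda(t)+\lambda\int_0^tg(s)\big(v(t)-v(t-s)\big)^2\d s.$$

\begin{lemma}
\label{MEM}
Let $h$ be a kernel, let $f\in\C^1([0,\infty))$, and set $M_h[f]=h*f^2-2f(h*f)$. Then
$$M_h[f]\geq-\|h\|_{L^1}f^2\qquad\text{and}\qquad M_h[f]'\leq-2f'(h*f)\quad\text{a.e.}$$
Consequently, for all $a\geq\|h\|_{L^1}$ and $t\geq0$,
\begin{equation}
\label{POS}
2\int_0^t(af-h*f)f'\,\d s\geq-af(0)^2.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $t$, let $\eta(s)=(f(t)-f(t-s))^2$. The first inequality follows from
$$M_h[f](t)=\int_0^th(s)\big(\eta(s)-f(t)^2\big)\d s.$$
The function $M_h[f]$ is locally absolutely continuous. Using $(h*f)'=f(0)h+h*f'$, and the same formula for $f^2$, we find
$$M_h[f]'(t)+2f'(t)(h*f)(t)=-h(t)f(t)^2-\int_0^t\big(h(s)-h(t)\big)\eta'(s)\d s.$$
On $(0,t)$, the function $h-h(t)$ is a positive superposition of indicators of intervals $(0,\tau)$, and $\int_0^\tau\eta'=\eta(\tau)\geq0$.
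So the last integral is nonnegative. Finally, the left-hand side of \eqref{POS} is at least $af(t)^2+M_h[f](t)-af(0)^2$.
\end{proof}

\begin{lemma}
\label{APR}
Let $x\in\R$ be such that $\e^{-2xs}g(s)$ is summable. Then the solutions to \eqref{SC} satisfy
$$\e^{-2xt}\F_\lambda(t)\leq CY(t),\qquad\text{where}\quad Y(t)=\E_\lambda(0)+\int_0^t\e^{-2xs}\E_\lambda(s)\d s,$$
with $C$ independent of $t$, of $\lambda\geq\lambda_1$ and of the data.
\end{lemma}

\begin{proof}
Let $m=1+4\gamma^2/\beta$ and
$$\V=w^2+\lambda\big(\beta v^2+2\gamma uv+mu^2+M_g[v]\big).$$
We multiply \eqref{SC} by $2w$ and use Lemma~\ref{MEM} to get $\V'\leq2\lambda\gamma v^2+2\lambda muv\leq C\E_\lambda$. Also,
\begin{equation}
\label{UP}
|\V|+\F_\lambda\leq C(\E_\lambda+g*\E_\lambda).
\end{equation}
Integrating the derivative of $\e^{-2xt}\V$, we obtain $\e^{-2xt}\V(t)\leq CY(t)$.

Choose $\tau>0$ with $\int_0^\tau g\leq\beta/4$, and let $g_1$ and $g_2$ be the parts of $g$ on $(0,\tau)$ and on $[\tau,\infty)$. Then
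$$M_{g_1}[v]\geq-\frac\beta4v^2,\qquad-2v(g_2*v)\geq-\frac\beta4v^2-\frac{4\varrho}\beta\, g_2*v^2,\qquad
2\gamma uv+mu^2\geq u^2-\frac\beta4v^2.$$
Hence $\kappa\E_\lambda\leq\V+Cg_2*\E_\lambda$. The function $\e^{-2xs}g_2(s)$ is bounded, because $\tau g(s)\leq\int_{s-\tau}^sg$ for $s\geq\tau$.
It follows that $\e^{-2xt}\E_\lambda(t)\leq CY(t)$. Since $Y$ is nondecreasing, \eqref{UP} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
Lemma~\ref{APR} with $x=0$ and the Gronwall lemma give
\begin{equation}
\label{ROUGH}
\F_\lambda(t)\leq C\E_\lambda(0)\e^{Ct},\quad\forall\lambda\geq\lambda_1.
\end{equation}
Given $U_0\in\HH$, we solve \eqref{SC} at each point of $X$. By \eqref{ROUGH} and dominated convergence, this defines
$U\in\C([0,\infty),\HH)$, and the time-integrated form of \eqref{SC} shows that it is a weak solution. Since
\begin{equation}
\label{INT}
\F(t)=\int_X\F_\lambda(t)\,\d\mathfrak m,
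\end{equation}
we have $\omega(g)<\infty$. For uniqueness, apply the spectral projection of $[0,n]$ to a solution with null data.
The result solves a Volterra equation with bounded coefficients and null data, so it vanishes for every $n$.
\end{proof}

\section{The Growth Rate}

\noindent
The characteristic function of \eqref{SC} is
$$\PP_\lambda(z)=z^3+\alpha z^2+\lambda\big(\beta z+\gamma-\phi(z)\big),\qquad\phi(z)=z\hat g(z).$$
We show that its zeros determine $\omega(g)$, and that this rate is observed for most initial data.

\begin{theorem}
\label{SPEC}
For every kernel $g$, with the convention $\sup\emptyset=0$,
$$\omega(g)=2\sup\big\{\Re z:\ \Re z>0\ \text{ and }\ \PP_\lambda(z)=0\ \text{ for some }\lambda\in\sigma(A)\big\}.$$
If $0<\omega<\omega(g)$, there is a proper closed subspace $\M\subset\HH$ such that
\begin{equation}
\label{GEN}
\lim_{t\to\infty}\e^{-\omega t}\F(t)=\infty,\quad\forall U_0\notin\M.
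\end{equation}
In particular, if $\omega(g)>0$, then $t^{-1}\log\F(t)\to\omega(g)$ for all $U_0$ outside a meagre set.
\end{theorem}

In terms of the positive measure $\nu=-\d g$ on $(0,\infty)$, which satisfies $\int s\,\d\nu=\varrho$, we have
\begin{equation}
\label{PHI}
\phi(z)=\int_0^\infty(1-\e^{-zs})\d\nu(s),\qquad\phi'(z)=\int_0^\infty s\e^{-zs}\d\nu(s).
\end{equation}
Let $\e^{-2xs}g(s)$ be summable. Then $\hat g$ and $\phi'$ are bounded for $\Re z\geq x$. When $x<0$, this follows from
$\int s\e^{-xs}\d\nu=\int(1-xs)\e^{-xs}g\,\d s$. Thus, in this half-plane and for $\lambda\geq\lambda_1$,
\begin{equation}
\label{DER}
|\PP_\lambda'(z)|\leq C(\lambda+|z|^2).
\end{equation}
Moreover, there is $C_*$ such that $|\PP_\lambda(z)|\geq|z|^2$ whenever $|z|^2\geq C_*\lambda$. Therefore the condition
\begin{equation}
\label{LOW}
|\PP_\lambda(z)|\geq\kappa\lambda\quad\text{for }\Re z\geq x\text{ and }\lambda\in\sigma(A)
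\end{equation}
implies the same bound with $\lambda+|z|^2$ in place of $\lambda$, for a smaller $\kappa$.

\begin{lemma}
\label{COMP}
Let $x_0\geq0$, and assume that no $\PP_\lambda$ with $\lambda\in\sigma(A)$ vanishes in $\Re z>x_0$. Then \eqref{LOW} holds for every $x>x_0$.
\end{lemma}

\begin{proof}
Otherwise, $\PP_{\lambda_n}(z_n)/\lambda_n\to0$ for some $\lambda_n\in\sigma(A)$ and $\Re z_n\geq x$. For large $n$ we have $|z_n|^2\leq C_*\lambda_n$.
The functions
$$h_n(\zeta)=\PP_{\lambda_n}(z_n+\zeta)/\lambda_n,\qquad\Re\zeta>x_0-x,$$
have no zeros, satisfy $h_n(0)\to0$, and have locally uniformly bounded derivatives by \eqref{DER}.
By the theorems of Montel and Hurwitz, $h_n\to0$ locally uniformly along a subsequence. Hence $h_n'\to0$ as well.

If $z_n$ had a bounded subsequence, we would find $\mu\geq0$ such that $\mu(z^3+\alpha z^2)+\beta z+\gamma-\phi(z)$ vanishes identically.
But this function is positive for large real $z$. So $|z_n|\to\infty$, and then $\hat g(z_n)\to0$ and $z_n/\lambda_n\to0$.
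From $h_n(0)/z_n\to0$ we infer that $z_n^2/\lambda_n\to-\beta$. Therefore, for fixed $\zeta$,
$$h_n'(\zeta)=-2\beta-\phi'(z_n+\zeta)+o(1).$$
If $\zeta$ is real and large, \eqref{PHI} gives $|\phi'(z_n+\zeta)|\leq\beta$ for all $n$. This contradicts $h_n'\to0$.
\end{proof}

\begin{lemma}
\label{PW}
If $\e^{-2xs}g(s)$ is summable and \eqref{LOW} holds, then \eqref{EI} holds with $\omega=2x$.
If $g$ decays exponentially and \eqref{LOW} holds with $x=0$, then \eqref{VOLT} is exponentially stable.
\end{lemma}

\begin{proof}
For $\Re z$ large, the Laplace transform of \eqref{SC} gives
\begin{equation}
\label{LAP}
\begin{aligned}
\PP_\lambda\hat u&=\big(z^2+\alpha z+\lambda(\beta-\hat g)\big)u_0+(z+\alpha)v_0+w_0,\\
\PP_\lambda\hat v&=-\lambda\gamma u_0+z(z+\alpha)v_0+zw_0,\\
\PP_\lambda\hat w&=-\lambda\gamma zu_0-\lambda(\beta z+\gamma-\phi)v_0+z^2w_0.
\end{aligned}
\end{equation}
Let $\lambda\in\sigma(A)$ and $m_\lambda(z)=(\lambda+|z|^2)/|\PP_\lambda(z)|$. The three transforms extend to $\Re z\geq x$, where
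\begin{equation}
\label{MB}
\lambda|\hat u|^2+\lambda|\hat v|^2+|\hat w|^2\leq Cm_\lambda^2\,\E_\lambda(0).
\end{equation}
Here and below $C$ is independent of $\lambda$. The datum $(\lambda^{-1/2},0,0)$ gives $\sqrt\lambda\,\hat v=-\lambda\gamma/\PP_\lambda$,
and the datum $(0,0,1)$ gives $\hat w=z^2/\PP_\lambda$. So, for a fixed large $x_1>x$, the Plancherel theorem and \eqref{ROUGH} yield
$$\int_\R m_\lambda(x_1+\ii y)^2\d y\leq C.$$
By \eqref{DER} and \eqref{LOW},
$$|\PP_\lambda(x_1+\ii y)|\leq|\PP_\lambda(x+\ii y)|+C(\lambda+y^2)\leq C|\PP_\lambda(x+\ii y)|.$$
Hence $m_\lambda(x+\ii y)\leq Cm_\lambda(x_1+\ii y)$. For fixed $\lambda$, the transforms are bounded and $O(1/|z|)$ in $\Re z\geq x$,
so they belong to the Hardy space of this half-plane. The Paley-Wiener theorem and \eqref{MB} now give
$$\int_0^\infty\e^{-2xt}\E_\lambda(t)\d t\leq C\E_\lambda(0).$$
The first claim follows from Lemma~\ref{APR} and \eqref{INT}.
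If $g$ decays exponentially, then \eqref{DER} holds for some $x<0$, and it allows us to extend \eqref{LOW} from $x=0$ to all small $x<0$.
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SPEC}]
By the two lemmas, $\omega(g)$ is at most twice the supremum. It remains to prove \eqref{GEN} when $\omega>0$ and some $\PP_{\lambda_0}$,
with $\lambda_0\in\sigma(A)$, vanishes in $\Re z>\omega/2$.

Consider first a solution to \eqref{SC} such that $\hat v$, continued by \eqref{LAP}, has a pole in $\Re z>\omega/2$.
There are finitely many zeros of $\PP_\lambda$ in this half-plane. Choose a line $\Re z=x>\omega/2$ which avoids them and lies to the left of that pole.
Write $v=v_1+v_2$, where $v_1\neq0$ is the exponential polynomial whose transform is the sum of the principal parts of $\hat v$ in $\Re z>x$.
By the Paley-Wiener theorem, $\e^{-xt}v_2\in L^2(0,\infty)$.

Fix $\tau>0$ with $g(\tau)>0$. The translates of $v_1$ span a finite-dimensional space, on which $\|\cdot\|_{L^2(-\tau,0)}$ is a norm
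and all eigenvalues of $\d/\d t$ have real part greater than $x$. Thus $\e^{-xt}\|v_1\|_{L^2(t-\tau,t)}\to\infty$, and the same holds for $v$. Since
$$\lambda\int_{t-\tau}^tv(s)^2\d s\leq\Big(2\tau+\frac2{g(\tau)}\Big)\F_\lambda(t),\quad\forall t\geq\tau,$$
we conclude that $\e^{-\omega t}\F_\lambda(t)\to\infty$.

Now let $\M$ be the set of $U_0\in\HH$ such that, at almost every point of $X$, the polynomial $-\lambda\gamma u_0+z(z+\alpha)v_0+zw_0$
vanishes at all zeros of $\PP_\lambda$ in $\Re z>\omega/2$. It is a subspace, and it is closed because convergence in $\HH$ implies almost everywhere
convergence of a subsequence. If $\e^{-\omega t_n}\F(t_n)$ is bounded for some $t_n\to\infty$, then $U_0\in\M$, by \eqref{INT}, the Fatou lemma and the scalar case.
Finally, by the Hurwitz theorem, $\PP_\lambda$ has a zero in $\Re z>\omega/2$ for all $\lambda$ in a neighborhood of $\lambda_0$.
The spectral subspace of this neighborhood contains some $w_0\neq0$, and $(0,0,w_0)\notin\M$.
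\end{proof}

\section{Exponentially Growing Solutions}

\noindent
We come to the first main result. For a mass $\varrho>\varrho_0$, we define
$$\omega_\varrho=2\sup\big\{\Re z:\ z^3+\alpha z^2+\lambda(\beta-\varrho)z+\lambda\gamma=0\ \text{ for some }\lambda\in\sigma(A)\big\},$$
and we set $\omega_\varrho=0$ if $\varrho\leq\varrho_0$. Let $\Lambda=\sup\sigma(A)\in(0,\infty]$.

\begin{theorem}
\label{MAIN}
Let $\alpha,\beta,\gamma>0$, and let $g$ be any kernel, of mass $\varrho$.
\begin{itemize}
\item[(i)] If $\varrho>\varrho_0$, then $\omega_\varrho>0$ and
$$\omega(g)<\omega_\varrho=\lim_{\delta\to\infty}\omega(g_\delta).$$
For each $\omega\in(0,\omega_\varrho)$ and every large $\delta$, the solutions with kernel $g_\delta$ satisfy $\e^{-\omega t}\F(t)\to\infty$
for all initial data outside a proper closed subspace of $\HH$.
\smallskip
\item[(ii)] If $\varrho<\beta$, then
$$\F(t)\leq K\F(0)\e^{\omega_\varrho t},\quad\forall t\geq0,$$
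where $K$ depends only on $\alpha,\beta,\gamma,\varrho,\lambda_1$. In particular, the energy is bounded if $\varrho\leq\varrho_0$.
\smallskip
\item[(iii)] If $\varrho_0<\varrho<\beta$, then $\omega_\varrho$ is the positive solution $\omega$ to
$$\frac\gamma{\alpha+\omega}-\frac{\omega(\alpha+\omega)}\Lambda=\beta-\varrho,$$
so that $\omega_\varrho=\frac\gamma{\beta-\varrho}-\alpha$ for unbounded $A$. If $\varrho\geq\beta$ and $A$ is unbounded, then $\omega_\varrho=\infty$.
\end{itemize}
\end{theorem}

The proof rests on a factorization. For $\lambda\geq\lambda_1$ and $p\geq0$, set
\begin{equation}
\label{PAR}
r=\alpha+2p,\qquad q=\frac{\lambda\gamma}r-p^2,\qquad a=a_\lambda(p)=\beta-\frac\gamma r+\frac{2pr}\lambda.
\end{equation}
Expanding the product, we see that
\begin{equation}
\label{FACT}
z^3+\alpha z^2+\lambda(\beta-a)z+\lambda\gamma=(z+r)\big((z-p)^2+q\big).
\end{equation}
The next lemma says that, once the growth $\e^{pt}$ is factored out, the difference between \eqref{SC} and this memoryless equation is dissipative.

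\begin{lemma}
\label{KEY}
Assume that $a\geq\hat g(p)$. Then, for every solution to \eqref{SC}, the function $y=\e^{-pt}(v+ru)$ satisfies
$$y'(t)^2+qy(t)^2\leq y'(0)^2+qy(0)^2+\lambda a(v_0^2+rpu_0^2),\quad\forall t\geq0.$$
\end{lemma}

\begin{proof}
Let a tilde denote multiplication by $\e^{-pt}$. Then $\tilde g$ is a kernel of mass $\hat g(p)\leq a$. Put $Bf=af-\tilde g*f$.
By \eqref{FACT}, equation \eqref{SC} becomes
$$y''+qy+\lambda B\tilde v=0.$$
We multiply by $2y'$ and integrate. Since $y=\tilde v+r\tilde u$ and $\tilde v=\tilde u'+p\tilde u$,
$$(B\tilde v)y'=(B\tilde v)\tilde v'+rp(B\tilde u)\tilde u'+r(B\tilde u')\tilde u'.$$
By \eqref{POS}, the integrals over $[0,t]$ of the first two terms are at least $-av_0^2/2$ and $-rpau_0^2/2$.
The integral of the third is nonnegative, because $\|\tilde g*f\|_{L^2(0,t)}\leq a\|f\|_{L^2(0,t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
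The map $a_\lambda$ is an increasing bijection of $[0,\infty)$ onto $[\varrho_0,\infty)$. Its inverse $p_\lambda(a)$ is continuous in $(\lambda,a)$
and nondecreasing in $\lambda$. The largest real part of a root of \eqref{FACT} is
$$x_\lambda(a)=p+\sqrt{q_-},\qquad\text{with }p=p_\lambda(a).$$
It is continuous in $(\lambda,a)$, and strictly increasing in $a$, since $q$ decreases with $p$.
For $\varrho>\varrho_0$, we thus have $\omega_\varrho=2\sup_{\lambda\in\sigma(A)}x_\lambda(\varrho)>0$.

\smallskip
\noindent
{\it Proof of (iii).} If $a<\beta$, then \eqref{PAR} gives $q=\lambda(\beta-a)+2pr-p^2$, and
\begin{equation}
\label{QR}
\lambda(\beta-a)\leq q\leq\frac{\lambda\gamma}\alpha,\qquad\alpha\leq r\leq\frac\gamma{\beta-a}.
\end{equation}
So, for $\varrho_0<\varrho<\beta$, we have $x_\lambda(\varrho)=p_\lambda(\varrho)$, and the formula follows as $\lambda\to\Lambda$.
If $a=\varrho\geq\beta$, then $2pr^2\geq\lambda\gamma$, so $p_\lambda(\varrho)\to\infty$ as $\lambda\to\infty$.

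\smallskip
\noindent
{\it Proof of (ii).} Let $\lambda\in\sigma(A)$, $a=\max\{\varrho,\varrho_0\}<\beta$ and $p=p_\lambda(a)$. Then $2p\leq\omega_\varrho$ and $a\geq\hat g(p)$.
Lemma~\ref{KEY} and \eqref{QR} give
$$y'(t)^2+\lambda y(t)^2\leq C\E_\lambda(0),$$
with $C$ depending only on $\alpha,\beta,\gamma,\varrho,\lambda_1$. We recover the solution from
\begin{equation}
\label{REC}
\tilde u'+(r+p)\tilde u=y,\qquad\tilde v=y-r\tilde u,\qquad\tilde w=y'+py-r\tilde v,
\end{equation}
and obtain $\E_\lambda(t)\leq C\E_\lambda(0)\e^{2pt}$. Since $\F_\lambda(t)\leq(1+4\varrho)\max_{[0,t]}\E_\lambda$, the claim follows from \eqref{INT}.

\smallskip
\noindent
{\it Proof of (i).} As $a_\lambda(0)=\varrho_0<\hat g(0)$, the equation $a_\lambda(p)=\hat g(p)$ has a unique solution $p>0$, which increases with $\lambda$.
The common value $a$ of the two sides is therefore at most its value at $\lambda_1$, which we call $\varrho'$. Note that $\varrho_0<\varrho'<\varrho$.

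Fix $\lambda$, and take the datum $(0,0,1)$. Lemma~\ref{KEY} gives $|y'|\leq\sqrt{q_-}\,|y|+1$. By the Gronwall lemma and \eqref{REC},
$$u(t)=O\big((1+t)\e^{x_\lambda(a)t}\big).$$
Since $\PP_\lambda\hat u=1$, the function $\PP_\lambda$ has no zeros in $\Re z>x_\lambda(\varrho')$. Theorem~\ref{SPEC} yields $\omega(g)\leq\omega_{\varrho'}$.
The strict inequality $\omega_{\varrho'}<\omega_\varrho$ follows from (iii) if $\varrho<\beta$, and from the compactness of $\sigma(A)$ if $A$ is bounded.
In the remaining case, $\omega(g)<\infty=\omega_\varrho$ by Theorem~\ref{WP}.

This upper bound applies to every $g_\delta$. On the other hand, $\widehat{g_\delta}(z)=\hat g(z/\delta)\to\varrho$ as $\delta\to\infty$, locally uniformly in $\Re z>0$.
By the Hurwitz theorem, every root with positive real part of the cubic defining $\omega_\varrho$ is a limit of characteristic zeros for $g_\delta$, with the same $\lambda$.
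Theorem~\ref{SPEC} gives $\liminf_{\delta\to\infty}\omega(g_\delta)\geq\omega_\varrho$, as well as the statement on the initial data.
\end{proof}

\section{Slow Kernels and the Critical Case}

\noindent
From now on we assume $\gamma\leq\alpha\beta$, that is, $\varrho_0\geq0$. We first consider small values of $\delta$.

\begin{theorem}
\label{SLOW}
Let $g$ be a regular kernel of arbitrary mass $\varrho$. Then $\omega(g_\delta)=0$ for every small $\delta$.
If $g$ decays exponentially, the equation with kernel $g_\delta$ is exponentially stable for these $\delta$.
Moreover, the map $\delta\mapsto\omega(g_\delta)$ is continuous, and for $\varrho>\varrho_0$ its range is $[0,\omega_\varrho)$.
\end{theorem}

Let $\PP_\lambda^\delta$ be the characteristic function for $g_\delta$. For $\xi\geq0$ we have
\begin{equation}
\label{AXIS}
\frac1\lambda\PP_\lambda^\delta(\ii\delta\xi)=R_\lambda(\xi)+\ii\,\frac{\delta\xi}\alpha\big(R_\lambda(\xi)+D(\xi)\big),
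\end{equation}
where, omitting the dependence on $\delta$,
$$R_\lambda(\xi)=\gamma-\delta\xi\sn_g(\xi)-\frac{\alpha\delta^2\xi^2}\lambda,\qquad
D(\xi)=\alpha\big(\varrho_0-\cc_g(\xi)\big)+\delta\xi\sn_g(\xi).$$
The curve \eqref{AXIS} starts at $\gamma$. For large $\xi$ it lies in the left half-plane, and its direction tends to $-\ii$.
Suppose that it avoids the origin, and let $\Theta$ be the total increment of its argument.
Since $\PP_\lambda^\delta(z)\sim z^3$ at infinity in $\Re z\geq0$, the argument principle shows that $\PP_\lambda^\delta$ has
\begin{equation}
\label{COUNT}
\frac32-\frac\Theta\pi
\end{equation}
zeros in $\Re z>0$.

\begin{lemma}
\label{NYQ}
Let $\lambda_*,\xi_*>0$ be such that $R_{\lambda_*}>0$ on $[0,\xi_*]$ and $\inf_{[\xi_*,\infty)}D>0$. Then there is $\kappa>0$ such that
$|\PP_\lambda^\delta(z)|\geq\kappa\lambda$ for $\Re z\geq0$ and $\lambda\geq\lambda_*$.
\end{lemma}

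\begin{proof}
On the imaginary axis, the bound follows from \eqref{AXIS}. Indeed, $R_\lambda\geq R_{\lambda_*}$ on $[0,\xi_*]$, and $D\leq|R_\lambda|+|R_\lambda+D|$ on $[\xi_*,\infty)$.
If $R_\lambda(\xi)=0$, then $\xi>\xi_*$ and $D(\xi)>0$. So the curve never meets the negative imaginary axis, and $\Theta=3\pi/2$.
By \eqref{COUNT} there are no zeros in $\Re z>0$. We conclude by applying the maximum principle to $1/\PP_\lambda^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SLOW}]
Fix $y_*>0$ with $\varrho y_*+\alpha y_*^2/\lambda_1<\gamma$, and let $\xi_*=y_*/\delta$. Then $R_{\lambda_1}>0$ on $[0,\xi_*]$.
Since $g$ is regular, $\ii\xi\hat g(\ii\xi)=g(0)+\widehat{g'}(\ii\xi)$. Thus $\xi\sn_g(\xi)\to g(0)>0$ and $\xi\cc_g(\xi)\to0$ as $\xi\to\infty$.
For small $\delta$ and all $\xi\geq\xi_*$, we get
$$D(\xi)\geq\delta\Big(\xi\sn_g(\xi)-\frac\alpha{y_*}\,\xi|\cc_g(\xi)|\Big)\geq\frac{\delta g(0)}2.$$
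The first two claims follow from Lemmas~\ref{NYQ} and \ref{PW}.

The map $\delta\mapsto\omega(g_\delta)$ is lower semicontinuous by Theorem~\ref{SPEC} and the Hurwitz theorem.
By \eqref{PHI}, any two regular kernels $g$ and $h$ satisfy
\begin{equation}
\label{PERT}
|z\hat g(z)-z\hat h(z)|\leq2\|g'-h'\|_{L^1}\quad\text{for }\Re z\geq0.
\end{equation}
So \eqref{LOW} with $x\geq0$ persists under small perturbations of $g'$ in $L^1$. As $\delta\mapsto g_\delta'$ is continuous in $L^1$,
upper semicontinuity follows from Lemma~\ref{COMP} and Theorem~\ref{SPEC}. The range is then given by Theorem~\ref{MAIN}(i).
\end{proof}

We will also need an exact criterion for kernels such that
\begin{equation}
\label{MON}
\cc_g'(\xi)<0\qquad\text{and}\qquad\big(\xi\sn_g(\xi)\big)'>0,\quad\forall\xi>0.
\end{equation}
In this case $D$ is strictly increasing and $R_\lambda$ is strictly decreasing. Let $\xi_\delta>0$ be the only zero of $R_{\lambda_1}$.

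\begin{lemma}
\label{CRIT}
Let $g$ satisfy \eqref{MON}. Then $\delta\in\I(g)$ if and only if $D(\xi_\delta)<0$. If $D(\xi_\delta)>0$, then $\PP_\lambda^\delta$ satisfies \eqref{LOW} with $x=0$.
\end{lemma}

\begin{proof}
If $D(\xi_\delta)<0$, the curve \eqref{AXIS} with $\lambda=\lambda_1$ crosses the imaginary axis only once, below the origin.
Hence $\Theta=-\pi/2$, and there are two zeros in $\Re z>0$.
If $D(\xi_\delta)>0$, Lemma~\ref{NYQ} applies with $\lambda_*=\lambda_1$ and $\xi_*$ slightly smaller than $\xi_\delta$.
If $D(\xi_\delta)=0$, it applies with any $\lambda_*>\lambda_1$ and $\xi_*$ slightly larger than $\xi_\delta$.
In this case $\PP_\lambda^\delta$ has no zeros in $\Re z>0$ for $\lambda>\lambda_1$ and, by the Hurwitz theorem, for $\lambda=\lambda_1$.
Theorem~\ref{SPEC} completes the proof.
\end{proof}

\begin{remark}
The kernel $g(s)=\varrho\e^{-s}$ satisfies \eqref{MON}. For $\varrho>\varrho_0$, the function $D$ vanishes at
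$\xi^2=\alpha(\varrho-\varrho_0)/(\varrho\delta+\alpha\varrho_0)$. Evaluating $R_{\lambda_1}$ there, we find that $\delta\in\I(g)$ if and only if
$$\frac{\alpha(\varrho-\varrho_0)(\alpha+\delta)}{\varrho+\alpha\varrho_0/\delta}>\lambda_1\Big(\beta-\varrho+\frac\gamma\delta\Big).$$
The left-hand side increases with $\delta$ and the right-hand side decreases. So $\I(g)=(\delta_*,\infty)$ for some $\delta_*>0$, with exponential stability for $\delta<\delta_*$.
For $\varrho<\beta$, this agrees with the condition of \cite{DPMILAN} for the associated fourth-order equation, as recalled in \cite[Section 3]{DLP2}.
In the critical case we have $\delta_*<\beta\lambda_1/\alpha$ for every $\varrho$. A fast exponential kernel therefore destabilizes the equation, however small its mass.
\end{remark}

\section{The Instability Set}

\noindent
Throughout this section, the operator $A$, the constants $\alpha,\beta,\gamma$ with $\gamma\leq\alpha\beta$, and the mass $\varrho>\varrho_0$ are fixed.
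Our second main result says that the restrictions on $\I(g)$ found so far are the only ones.

\begin{theorem}
\label{SET}
For a set $O\subset(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(a)] $O=\I(g)$ for some regular kernel $g$ of mass $\varrho$.
\item[(b)] $O=\I(g)$ for some convex regular kernel $g$ of mass $\varrho$.
\item[(c)] $O$ is open, $\inf O>0$, and $O$ contains a half-line.
\end{itemize}
\end{theorem}

The kernels we construct have polynomial tails. Every finite pattern, however, already occurs for exponentially decaying kernels.

\begin{corollary}
\label{FIN}
Let $S_0$ and $S_1$ be disjoint finite subsets of $(0,\infty)$. There is a convex regular kernel $g$ of mass $\varrho$, with $g'+\varepsilon g\leq0$ for some $\varepsilon>0$,
such that the equation with kernel $g_\delta$ is exponentially stable for $\delta\in S_0$, while $\omega(g_\delta)>0$ for $\delta\in S_1$.
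\end{corollary}

We begin by rewriting Lemma~\ref{CRIT}. For $y\in\R$, let
$$\Omega(y)=\frac{\lambda_1}{2\alpha}\Big(\sqrt{y^2+4\alpha\gamma/\lambda_1}-y\Big)$$
be the positive root of $\alpha\Omega^2/\lambda_1+y\Omega=\gamma$. Put $\Omega_0=\Omega(0)$ and $Q(y)=y(\Omega_0-\Omega(y))$.
The function $Q(y)/y^2$ is smooth on $\R$. Since $-\lambda_1/\alpha<\Omega'<0$,
\begin{equation}
\label{Q}
0\leq Q(y)\leq\frac{\lambda_1}\alpha y^2,\qquad\text{and}\qquad Q(y)-\Omega_0y=\frac{\alpha\Omega(y)^2}{\lambda_1}-\gamma\ \text{ is decreasing}.
\end{equation}
For any real summable $g$ and $\xi>0$, define
$$L_g=\alpha\cc_g-\Omega_0\sn_g,\qquad N_g=L_g-\alpha\varrho_0+Q(\sn_g),\qquad\Delta_g(\xi)=\frac{\Omega(\sn_g(\xi))}\xi.$$
The equation $R_{\lambda_1}(\xi)=0$ means $\delta\xi=\Omega(\sn_g(\xi))$. So a kernel with property \eqref{MON} satisfies
\begin{equation}
\label{DICT}
\Delta_g(\xi_\delta)=\delta\qquad\text{and}\qquad N_g(\xi_\delta)=-D(\xi_\delta).
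\end{equation}
Our task is therefore to prescribe the sign of $N_g$ as a function of $\Delta_g$.

Choose $d>0$ and $\theta\in(0,1)$ with $\Omega_0+\ii\alpha=d\e^{\ii\pi\theta/2}$. Then
\begin{equation}
\label{L}
L_g(\xi)=d\,\Im\big[\e^{\ii\pi\theta/2}\hat g(\ii\xi)\big].
\end{equation}
The right-hand side vanishes identically if $\hat g(z)$ is replaced by $z^{-\theta}$.
We will place the mass $\varrho_0$ very close to $s=0$, and spread the remaining mass so that its transform is close to a small multiple of $z^{-\theta}$.
Then $N_g$ is very small on a long interval, and a correction too weak to affect convexity decides its sign.
The next two lemmas provide the spread part and the correction. We use the weight
$$\mu(\xi)=\frac{\xi^\theta}{(1+\xi)^2},$$
and we set $b=1/(\varrho-\varrho_0)$.

\begin{lemma}
\label{BASE}
For every integer $n\geq1$, there is a regular kernel $h_n$ of mass $\varrho-\varrho_0$ with
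$$\hat h_n(z)=\frac1{b+z+nz^\theta}.$$
It satisfies
\begin{equation}
\label{LH}
L_{h_n}(\xi)=|\hat h_n(\ii\xi)|^2(\alpha b-\Omega_0\xi)
\end{equation}
and, for all $t,\xi>0$ and some $\kappa>0$ independent of $n$,
\begin{equation}
\label{HB}
h_n''(t)\geq\frac\kappa{nt(1+t)^3},\qquad
\min\big\{|\hat h_n(\ii\xi)|,\ -\xi\cc_{h_n}'(\xi),\ (\xi\sn_{h_n}(\xi))'\big\}\geq\frac\kappa n\mu(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The function $b+z+nz^\theta$ has no zeros in the plane cut along $(-\infty,0]$, nor on the two edges of the cut.
Indeed, it is positive for $z\geq0$ and nonreal elsewhere. The Cauchy formula on a keyhole contour gives
$$\frac1{b+z+nz^\theta}=\int_0^\infty\frac{m(\tau)}{z+\tau}\d\tau,\qquad
m(\tau)=\frac1\pi\,\frac{n\tau^\theta\sin\pi\theta}{|b-\tau+n\tau^\theta\e^{\ii\pi\theta}|^2}\geq\frac\kappa n\mu(\tau).$$
Since $m$ is summable, $h_n(t)=\int_0^\infty\e^{-\tau t}m(\tau)\d\tau$ is a regular kernel. It has the required transform, and its mass is $1/b$.
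Formula \eqref{LH} follows from \eqref{L}. Next,
$$-\xi\cc_{h_n}'(\xi)=\int_0^\infty\frac{2\xi^2\tau\,m(\tau)}{(\tau^2+\xi^2)^2}\d\tau,\qquad
(\xi\sn_{h_n}(\xi))'=\int_0^\infty\frac{2\xi\tau^2m(\tau)}{(\tau^2+\xi^2)^2}\d\tau,$$
and we bound these integrals from below by restricting them to $[\xi,2\xi]$.
In the same way, the interval $[1/t,2/t]$ gives $nh_n''(t)\geq\kappa t^{-3}\mu(1/t)\geq\kappa t^{-1}(1+t)^{-3}$. Finally,
\begin{equation}
\label{HMOD}
|\hat h_n(\ii\xi)|\geq\frac\kappa{n(1+\xi)}\geq\frac\kappa n\mu(\xi),
\end{equation}
which completes the proof.
\end{proof}

Given a compact interval $J\subset(0,\infty)$, let $W$ be the space of real functions in $W^{5,2}(\R)$ supported in $J$, and let
$$\ell(\psi)=\int_J\tau^{\theta-1}\psi(\tau)\d\tau.$$

\begin{lemma}
\label{CORR}
To every $\psi\in W$ with $\ell(\psi)=0$ one can associate, linearly, a real function $k\in\C^1([0,\infty))\cap\C^2((0,\infty))$, with $k(t)=O(t^{-2})$ at infinity, such that
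$$\int_0^\infty k(t)\d t=0\qquad\text{and}\qquad L_k=\psi\ \text{ on }(0,\infty).$$
Moreover, for all $t,\xi>0$,
\begin{equation}
\label{KB}
|k''(t)|\leq\frac{C\|\psi\|_W}{t(1+t)^3},\qquad
|\hat k(\ii\xi)|+\xi|\partial_\xi\hat k(\ii\xi)|\leq C\|\psi\|_W\,\mu(\xi),
\end{equation}
and
\begin{equation}
\label{KS}
\|\sn_k\|_{W^{j,2}(J)}\leq C\|\psi\|_{W^{j,2}(J)},\qquad 0\leq j\leq5.
\end{equation}
\end{lemma}

\begin{proof}
Set
$$S(t)=\int_J\tau^\theta\psi(\tau)\sin(\tau t)\d\tau,\qquad\text{so that}\qquad
\hat S(z)=\int_J\frac{\tau^{1+\theta}\psi(\tau)}{z^2+\tau^2}\d\tau.$$
By the Plancherel theorem, for $j\leq5$,
\begin{equation}
\label{PL}
\|\hat S(\ii\,\cdot)\|_{W^{j,2}(\R)}\leq C\|(1+t)^jS\|_{L^2(0,\infty)}\leq C\|\psi\|_{W^{j,2}(J)}.
\end{equation}
In particular, $S$ is summable, $\hat S$ is bounded and continuous in $\Re z\geq0$, and $\hat S(\ii\,\cdot)\in\C^4(\R)$. The sine inversion formula gives
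\begin{equation}
\label{SINV}
\Im\hat S(\ii\xi)=-\frac\pi2\,\xi^\theta\psi(\xi),\quad\forall\xi>0.
\end{equation}
The integral formula for $\hat S$ defines an even holomorphic function outside $\pm\ii J$. This function vanishes at infinity and, since $\ell(\psi)=0$, at the origin.
We define
$$G(z)=-\frac2{\pi d}\,z^{-\theta}\hat S(z).$$
The Cauchy estimates near zero and near infinity, together with \eqref{PL} in between, yield
\begin{equation}
\label{SYM}
|\partial_\xi^jG(\ii\xi)|\leq C\|\psi\|_W|\xi|^{-j}\min\big\{|\xi|^{2-\theta},|\xi|^{-2-\theta}\big\},\qquad j\leq4,\quad\xi\neq0.
\end{equation}

The function $G$ belongs to the Hardy space of $\Re z>0$ and is real on $(0,\infty)$. So $G=\hat k$, where $k$ is the inverse Fourier transform of $G(\ii\,\cdot)$,
which is real and vanishes for $t<0$. By \eqref{SYM}, the functions
$$(1+|\xi|)G(\ii\xi),\qquad\partial_\xi^2G(\ii\xi),\qquad\partial_\xi\big(\xi^2G(\ii\xi)\big),\qquad\partial_\xi^4\big(\xi^2G(\ii\xi)\big)$$
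have $L^1(\R)$ norms at most $C\|\psi\|_W$. These derivatives are also distributional derivatives, because those of lower order tend to zero at the origin.
Hence $k\in\C^1(\R)$, and $t^2k$, $tk''$, $t^4k''$ are continuous and bounded by $C\|\psi\|_W$.
This proves the first bound in \eqref{KB}. The second follows from \eqref{SYM}, since $\min\{\xi^{2-\theta},\xi^{-2-\theta}\}\leq4\mu(\xi)$.
Finally, $\int k=G(0)=0$, the identity $L_k=\psi$ follows from \eqref{L} and \eqref{SINV}, and \eqref{KS} follows from \eqref{PL}.
\end{proof}

\begin{proposition}
\label{SIGN}
Let $f$ be a smooth real function on $(0,\infty)$, with $f\leq0$ on some interval $(0,\delta_0]$ and $f>0$ on some interval $[\delta_1,\infty)$.
Then there is a convex regular kernel $g$ of mass $\varrho$, satisfying \eqref{MON}, such that for every $\xi>0$
$$f(\Delta_g(\xi))>0\iff N_g(\xi)>0,\qquad\text{and}\qquad f(\Delta_g(\xi))<0\implies N_g(\xi)<0.$$
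\end{proposition}

\begin{proof}
{\it Step 1: the ansatz.} Fix $0<\xi_0<\xi_1$ such that
\begin{equation}
\label{XI}
\xi_0\leq\min\Big\{\frac{\alpha b}{2\Omega_0},\frac{\Omega(\varrho)}{\delta_1}\Big\},\qquad
\xi_1>\max\Big\{\frac{\alpha b+4\lambda_1/\alpha}{\Omega_0},\frac{\Omega_0}{\delta_0}\Big\},
\end{equation}
and take $J=[\xi_0/2,2\xi_1]$. Choose smooth functions $\chi,\psi_0,\psi_1\in W$ as follows.
The cutoff $\chi$ has values in $[0,1]$ and equals $1$ on $[\xi_0,\xi_1]$. The functions $\psi_0$ and $\psi_1$ are nonnegative,
are supported in $(\xi_0/2,\xi_0)$ and in $(\xi_1,2\xi_1)$ respectively, and satisfy $\ell(\psi_0)=\ell(\psi_1)=1$.

Given $\varphi\in W$, put
$$\psi=\varphi+\ell(\varphi)_-\psi_0-\ell(\varphi)_+\psi_1.$$
Then $\ell(\psi)=0$ and $\|\psi\|_W\leq C\|\varphi\|_W$. With $k$ given by Lemma~\ref{CORR}, we define
$$g=h_n+e_n+n^{-2}k,\qquad\text{where}\quad e_n(t)=\varrho_0n^3\e^{-n^3t}.$$
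The function $g$ is summable with integral $\varrho$, although we do not know yet that it is a kernel. We have
\begin{equation}
\label{SPLIT}
N_g=N^0+n^{-2}\psi,\qquad\text{where}\quad N^0=L_{h_n}+(L_{e_n}-\alpha\varrho_0)+Q(\sn_g).
\end{equation}

\smallskip
\noindent
{\it Step 2: a fixed point.} Consider the map
$$T\varphi=\chi\cdot\big(f\circ\Delta_g-n^2N^0\big).$$
The functions
\begin{equation}
\label{SCALED}
n\hat h_n(\ii\xi)=\frac1{(b+\ii\xi)/n+(\ii\xi)^\theta}\qquad\text{and}\qquad
n^3\big(\hat e_n(\ii\xi)-\varrho_0\big)=\frac{-\ii\varrho_0\xi}{1+\ii\xi n^{-3}}
\end{equation}
are bounded in $\C^5(J)$ uniformly in $n$. Here we use that the first denominator has modulus at least $\xi^\theta$.
By \eqref{KS}, the function $n\sn_g$ is thus bounded in $W^{5,2}(J)$, uniformly for $n\geq1$ and $\|\varphi\|_W\leq n$.
The space $W^{5,2}(J)$ is an algebra, and composition with a smooth function preserves its bounded sets.
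So the same uniform bound holds for $f\circ\Delta_g$ and, by \eqref{LH}, for
$$n^2N^0=|n\hat h_n(\ii\xi)|^2(\alpha b-\Omega_0\xi)+n^2(L_{e_n}-\alpha\varrho_0)+(n\sn_g)^2\,\frac{Q(\sn_g)}{\sn_g^2}.$$
We have found a constant $C_0$, independent of $n$, such that
$$\|\varphi\|_W\leq n\implies\|T\varphi\|_W\leq C_0.$$
For $n\geq C_0$, the ball $\mathcal B=\{\varphi\in W:\|\varphi\|_W\leq C_0\}$ is invariant under $T$.
It is a convex compact subset of $W^{1,2}(J)$, and on $\mathcal B$ convergence in $W^{1,2}(J)$ is equivalent to uniform convergence.
By \eqref{KS} with $j=1$, the map $T$ is continuous on $\mathcal B$ for this topology. The Schauder theorem provides a fixed point $\varphi\in\mathcal B$.
For the corresponding $g$, formula \eqref{SPLIT} becomes
\begin{equation}
\label{FINAL}
n^2N_g=\chi\,(f\circ\Delta_g)+(1-\chi)n^2N^0+\ell(\varphi)_-\psi_0-\ell(\varphi)_+\psi_1\qquad\text{on }(0,\infty).
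\end{equation}

\smallskip
\noindent
{\it Step 3: $g$ is a kernel.} The norm $\|\psi\|_W$ is bounded independently of $n$. So the upper bounds \eqref{KB} for $n^{-2}k$ are of order $n^{-2}$,
whereas the lower bounds \eqref{HB} are of order $n^{-1}$, with the same weights. Moreover, $e_n''\geq0$, $\cc_{e_n}'\leq0$ and $(\xi\sn_{e_n})'\geq0$.
For large $n$, it follows that $g''>0$, that \eqref{MON} holds, and that
\begin{equation}
\label{DOM}
n^{-2}|\hat k(\ii\xi)|\leq|\hat h_n(\ii\xi)|,\quad\forall\xi>0.
\end{equation}
Being strictly convex and vanishing at infinity, $g$ is positive and decreasing. Hence it is a convex regular kernel of mass $\varrho$.

\smallskip
\noindent
{\it Step 4: the signs.} On $[\xi_0,\xi_1]$, formula \eqref{FINAL} reads $n^2N_g=f\circ\Delta_g$, and there is nothing more to prove.
Since $0\leq\sn_g\leq\varrho$, we have $\Omega(\varrho)/\xi\leq\Delta_g(\xi)\leq\Omega_0/\xi$. By \eqref{XI},
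$$f\circ\Delta_g>0\ \text{ on }(0,\xi_0)\qquad\text{and}\qquad f\circ\Delta_g\leq0\ \text{ on }(\xi_1,\infty).$$

Let $\xi<\xi_0$. Using $Q\geq0$ together with \eqref{LH}, \eqref{HMOD}, \eqref{XI} and \eqref{SCALED}, we get
$$N^0(\xi)\geq\frac{\alpha b}2|\hat h_n(\ii\xi)|^2-Cn^{-3}\geq\kappa n^{-2}-Cn^{-3},$$
with constants independent of $\xi$ and $n$. This is positive for large $n$. Since $\psi_1(\xi)=0$, formula \eqref{FINAL} gives $N_g(\xi)>0$.

Let $\xi>\xi_1$. Write $\sn_g=\sn_{e_n}+y$, where $|y|\leq2|\hat h_n(\ii\xi)|$ by \eqref{DOM}. As $\sn_{e_n}\geq0$, we know from \eqref{Q} that
$Q(\sn_g)-\Omega_0\sn_{e_n}\leq Q(y)$. Also, $\cc_{e_n}\leq\varrho_0$. Therefore
$$N^0(\xi)\leq L_{h_n}(\xi)+Q(y)\leq|\hat h_n(\ii\xi)|^2\Big(\alpha b-\Omega_0\xi+\frac{4\lambda_1}\alpha\Big)<0.$$
Since $\psi_0(\xi)=0$, formula \eqref{FINAL} gives $N_g(\xi)\leq0$, with strict inequality if $f(\Delta_g(\xi))<0$.
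\end{proof}

\begin{proof}[Proof of Theorem \ref{SET}]
Clearly (b) implies (a), and (a) implies (c) by Theorems~\ref{MAIN} and \ref{SLOW}.
Assume (c). As $O$ is open, there is a smooth $f\geq0$ on $(0,\infty)$ with $O=\{f>0\}$. Let $g$ be the kernel given by Proposition~\ref{SIGN}.
By Lemma~\ref{CRIT} and \eqref{DICT},
$$\delta\in\I(g)\iff N_g(\xi_\delta)>0\iff f(\delta)>0.$$
Thus $\I(g)=O$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FIN}]
Apply Proposition~\ref{SIGN} to a function $f$ which is negative on $S_0$ and positive on $S_1$, and call $h$ the resulting kernel.
By Lemma~\ref{CRIT} and \eqref{DICT}, the characteristic function for $h_\delta$ satisfies \eqref{LOW} with $x=0$ when $\delta\in S_0$.
When $\delta\in S_1$ and $\lambda=\lambda_1$, it has a zero in $\Re z>0$.

Let $g(s)=c_\varepsilon\e^{-\varepsilon s}h(s)$, with $c_\varepsilon$ chosen so that the mass is $\varrho$.
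This is a convex regular kernel with $g'+\varepsilon g\leq0$, and $g'\to h'$ in $L^1$ as $\varepsilon\to0$.
By \eqref{PERT} and the Hurwitz theorem, both properties above persist for small $\varepsilon$, at each of the finitely many values of $\delta$.
Lemma~\ref{PW} and Theorem~\ref{SPEC} give the conclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJR}
M.O. Alves, A.H. Caixeta, M.A. Jorge Silva and J.H. Rodrigues,
{\it Moore-Gibson-Thompson equation with memory in a history framework: a semigroup approach},
Z. Angew. Math. Phys. {\bf 69} (2018), Art.~106.

\bibitem{BC}
S. Bernard and F. Crauste,
{\it Optimal linear stability condition for scalar differential equations with distributed delay},
Discrete Contin. Dyn. Syst. Ser. B {\bf 20} (2015), 1855--1876.

\bibitem{BCS}
S. Boulaaras, A. Choucha and A. Scapellato,
{\it General decay of the Moore-Gibson-Thompson equation with viscoelastic memory of type II},
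J. Funct. Spaces (2022), Art.~9015775.

\bibitem{CLP}
M. Conti, L. Liverani and V. Pata,
{\it On the Moore-Gibson-Thompson equation with memory with nonconvex kernels},
arXiv:2106.12391.

\bibitem{DLP}
F. Dell'Oro, I. Lasiecka and V. Pata,
{\it The Moore-Gibson-Thompson equation with memory in the critical case},
J. Differential Equations {\bf 261} (2016), 4188--4222.

\bibitem{DLP2}
F. Dell'Oro, I. Lasiecka and V. Pata,
{\it On the MGT equation with memory of type II}, arXiv:1904.08203, whose numbering we follow.
Published as {\it A note on the Moore-Gibson-Thompson equation with memory of type II},
J. Evol. Equ. {\bf 20} (2020), 1251--1268.

\bibitem{DPMGT}
F. Dell'Oro and V. Pata,
{\it On the Moore-Gibson-Thompson equation and its relation to linear viscoelasticity},
Appl. Math. Optim. {\bf 76} (2017), 641--655.

\bibitem{DPMILAN}
F. Dell'Oro and V. Pata,
{\it On a fourth-order equation of Moore-Gibson-Thompson type},
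Milan J. Math. {\bf 85} (2017), 215--234.

\bibitem{GLS}
G. Gripenberg, S.-O. Londen and O. Staffans,
{\it Volterra integral and functional equations},
Cambridge University Press, Cambridge, 1990.

\bibitem{KLM}
B. Kaltenbacher, I. Lasiecka and R. Marchand,
{\it Wellposedness and exponential decay rates for the Moore-Gibson-Thompson equation arising in high intensity ultrasound},
Control Cybernet. {\bf 40} (2011), 971--988.

\bibitem{LW}
I. Lasiecka and X. Wang,
{\it Moore-Gibson-Thompson equation with memory, part I: exponential decay of energy},
Z. Angew. Math. Phys. {\bf 67} (2016), Art.~17.

\bibitem{MMT}
R. Marchand, T. McDevitt and R. Triggiani,
{\it An abstract semigroup approach to the third-order Moore-Gibson-Thompson partial differential equation arising in high-intensity ultrasound: structural decomposition, spectral analysis, exponential stability},
Math. Methods Appl. Sci. {\bf 35} (2012), 1896--1929.

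\bibitem{PR}
J. Pr\"uss,
{\it On the spectrum of $C_0$-semigroups},
Trans. Amer. Math. Soc. {\bf 284} (1984), 847--857.

\end{thebibliography}

\end{document}
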